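\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Negative Prices in Network Pricing Games\\ with Arbitrarily Many Followers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leader who sets tolls on $m$ edges of a network, and faces $\bar k$ followers who travel along shortest paths, may earn more if some tolls are allowed to be negative. Cristi and Schr\"oder proved that the largest possible gain is a factor $\Theta(\log(m\bar k))$ when $\bar k\le 2^m$. For an unrestricted number of followers the known bounds were $\Omega(m)$ and $O(m^2)$, and they asked whether the linear bound is tight. We show that neither bound is tight: the answer is $\Theta(m\log m)$. More generally, the largest gain is $\Theta(\min\{\log(m\bar k),\,m\log m\})$ for all $m\ge2$ and $\bar k\ge1$. The lower bound holds in acyclic networks. The upper bound is achieved by putting the same positive price on every priceable edge.
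\end{abstract}

\section{Introduction}

Suppose that a railway company charges a high fare on its main line, and gives a rebate to passengers who arrive on a feeder bus. The rebate is a negative price on the bus ride. Because it can vary from one town to the next, it lets the company charge different amounts for the same train. With $m$ prices at its disposal, the company can tell apart about $m$ classes of passengers in this way. One might therefore guess that rebates can multiply its profit by at most a factor of order $m$, however many passengers there are. We show that this guess is wrong, and we determine the correct factor.

Our setting is that of Stackelberg network pricing games, due to Labb\'e et al.~\cite{LaMaSa98}. A leader chooses prices for $m$ edges of a directed network. Each of $\bar k$ followers then buys a cheapest path between her terminals, if she can afford one. Cristi and Schr\"oder~\cite{CrSc22} defined the \textit{price of positivity} (PoP) as the optimal profit with arbitrary prices divided by the optimal profit with non-negative prices. Their main theorem states that its worst-case value is $\Theta(\log(m\bar k))$, provided that $\bar k\le2^m$.

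This restriction matters as soon as followers have demands, because a follower with demand $d$ counts as $d$ followers. Without the restriction, the best lower bound in terms of $m$ was linear~\cite{CrSc22} and the best upper bound was quadratic~\cite{BrHoKr12}. Whether the linear bound is tight is the first open question in~\cite[Section~5]{CrSc22}.

\subsection{Contribution}

Theorem~\ref{thm:main} shows that the worst-case price of positivity is
\[
\Theta\big(\min\{\log(m\bar k),\ m\log m\}\big)
\]
for all $m\ge2$ and $\bar k\ge 1$. So the logarithmic growth in $\bar k$ continues beyond $2^m$ followers, and it stops at $m^{\Theta(m)}$ followers. Both previous bounds in terms of $m$ are improved.

The upper bound is Theorem~\ref{thm:up}. It shows that the best single price is within a factor $8m\ln(2m)$ of the optimal profit. Its proof is short and does not use the network structure.

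The lower bound takes two steps. Theorem~\ref{thm:base} builds a network in which the followers' surpluses take only $r$ values, and yet non-negative prices collect only an $O(1/(r\log m))$ fraction of the total surplus. Theorem~\ref{thm:lift} is a general transformation. It lets negative prices collect the entire surplus, using one rebate edge per surplus value, while giving little help to non-negative prices. We then take $r$ proportional to $m$. All our networks are acyclic, so negative cycles play no role.

\subsection{Related literature}

Labb\'e et al.~\cite{LaMaSa98} observed that optimal tolls can be negative. For one follower, Roch et al.~\cite{RoSaMa05} proved strong NP-hardness and gave a $(\frac12\log_2m+1)$-approximation algorithm. Balcan et al.~\cite{BaBlChHa07} studied the gain from pricing below cost when customers are single-minded. The closest work is that of Cristi and Schr\"oder~\cite{CrSc22}. Their lower bounds are $\Omega(\log m)$ for one follower and $m/2$ for $2^m-1$ followers.

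Single-price strategies were analyzed by Balcan et al.~\cite{BaBlMa08} and by Briest et al.~\cite{BrHoKr12}, who obtained guarantees of order $\log(m\bar k)$. The latter paper also proves a guarantee of order $m^2$ for weighted followers. Our upper bound combines their description of the surplus as the area under a demand curve with a bound on geometrically decreasing subset sums. That bound, Lemma~\ref{lem:sums}, is a variant of a lemma of Goemans which appears in Radzik's analysis of Newton's method~\cite{Ra98}.

The lower bound borrows three techniques. We overlay many random gadgets and use coordinates with gadget-specific increments to rule out paths that switch gadgets. This follows the labeling scheme of Chuzhoy and Khanna~\cite{ChKh09} for directed flow-cut gaps. We control shortest paths with random weights by a martingale, as is common in first-passage percolation, see Kesten~\cite{Ke93}. Finally, we bound payments by comparing a buyer's utility at different scales, an idea used for instance by Chawla et al.~\cite{ChTeTz19}.

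\section{Model}

We use the setting of~\cite{CrSc22}. A model $\M$ consists of a directed multigraph $G=(V,E)$ with fixed costs $c_e\ge0$, a set $E_p\subseteq E$ of $m$ \textit{priceable} edges, and a set $K$ of $\bar k$ followers. Follower $k$ has a source $s^k$, a sink $t^k$ and a reservation value $R^k\ge0$. We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$.

The leader announces prices $p\in\R^{E_p}$. For $S\subseteq E$, let $c(S)=\sum_{e\in S}c_e$ and $p(S)=\sum_{e\in S\cap E_p}p_e$. The cost of an $s^k$-$t^k$ path $P$ is $c(P)+p(P)$, and $P$ is \textit{affordable} if its cost is at most $R^k$. Follower $k$ takes a cheapest affordable path $P^k(p)$, with ties resolved in favor of the leader. If no path is affordable, then $P^k(p)=\emptyset$. She pays $p(P^k(p))$ to the leader, whose profit is
\[
\pi(p)=\sum_{k\in K}p(P^k(p)).
\]
Let $\pi^*(\M)$ and $\pi^*_+(\M)$ be the suprema of $\pi$ over $\R^{E_p}$ and over $\R_+^{E_p}$. The price of positivity is
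\[
PoP(\M)=\frac{\pi^*(\M)}{\pi^*_+(\M)},
\]
with $0/0=1$. Edges that lie on no follower's path affect nothing, and may be deleted from our constructions.

Let $\ell^k(p)$ be the minimum of $R^k$ and the cost of a cheapest $s^k$-$t^k$ path. Let $\ell^k(\infty)$ be the same quantity after removing all priceable edges. The \textit{surplus} of follower $k$ is $\sigma^k=\ell^k(\infty)-\ell^k(0)$. She never pays more than $\sigma^k$, because a path that she takes has cost at most $\ell^k(\infty)$ and fixed cost at least $\ell^k(0)$. We define
\[
\sigma(\M)=\sum_{k\in K}\sigma^k
\qquad\text{and}\qquad
\beta(\M)=\max_{z>0}\ z\cdot|\{k\in K:\sigma^k\ge z\}|.
\]
Thus $\beta(\M)$ is the profit from the best flat fee for access to all priceable edges.

We call a model \textit{normal} if its graph is acyclic, all sources and sinks are distinct nodes, no edge enters a source or leaves a sink, and every follower has $\ell^k(\infty)=R^k$ and $\sigma^k>0$.

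\section{Optimal Profit}

Our main result determines the worst-case price of positivity for every number of followers.

\begin{theorem}\label{thm:main}
For $m\ge2$ and $\bar k\ge1$, let $\mathcal F(m,\bar k)$ be the family of models with $m$ priceable edges and $\bar k$ followers. Then
\[
\sup_{\M\in\mathcal F(m,\bar k)}PoP(\M)=\Theta\big(\min\{\log(m\bar k),\ m\log m\}\big),
\]
with absolute implied constants. The same holds if only acyclic graphs are allowed. In particular, the supremum over all models with $m$ priceable edges is $\Theta(m\log m)$.
\end{theorem}

We begin with the rebate scheme of the introduction. It is a variation on the path instance of~\cite[Theorem~3.8]{CrSc22}.

\begin{example}\label{ex:rebate}
In Figure~\ref{fig:rebate}, thick edges are priceable and all fixed costs are zero. For $i=0,\dots,r-1$ there are $2^i$ followers who travel from $s_i$ to $t$ and have reservation value $2^{-i}$.

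\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,thick,every node/.style={circle,draw,minimum size=22pt,inner sep=1pt}]
\node[fill=blue!20] (v) at (4,0) {$v$};
\node[fill=red!20] (t) at (7,0) {$t$};
\foreach \ii/\yy in {0/1.2,1/0,2/-1.2}{
  \node[fill=green!20] (s\ii) at (0,\yy) {$s_{\ii}$};
  \draw[ultra thick] (s\ii) to[bend left=7] (v);
  \draw (s\ii) to[bend right=7] (v);
}
\draw[ultra thick] (v) to (t);
\end{tikzpicture}
\caption{A rebate network with $r=3$.}\label{fig:rebate}
\end{figure}

With non-negative prices, nobody pays anything to reach $v$, and any price on $(v,t)$ earns less than $2$. Now put price $1$ on $(v,t)$ and price $2^{-i}-1$ on the priceable edge $(s_i,v)$. The profit is $r$, so the price of positivity is at least $r/2$.
\end{example}

In the example, each rebate edge contributes a constant to the ratio. The idea for making it contribute $\log m$ is as follows. Consider a follower who wants $2^j$ items and values each at $2^{-j}$. Under non-negative prices she acts like $2^j$ small customers, so different values of $j$ call for different prices. However, her total surplus does not depend on $j$, so one rebate can serve logarithmically many values of $j$. The difficulty lies in creating such followers in a network, where every edge added for one follower is available to the others.

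We split the proof of Theorem~\ref{thm:main} into three theorems: the upper bound, a network with followers of the kind just described, and a transformation that adds the rebates. Let $\one$ denote the all-ones vector.

\begin{theorem}\label{thm:up}
In every model $\M$ with $m\ge1$ priceable edges,
\[
\pi^*(\M)\le 8m\ln(2m)\cdot\sup_{z>0}\pi(z\one).
\]
In particular, $PoP(\M)\le8m\ln(2m)$.
\end{theorem}

The proof needs one lemma.

\begin{lemma}\label{lem:sums}
Let $p\in\R^m$, and let $\rho_1,\dots,\rho_N$ be positive subset sums of $p$ with $\rho_{i+1}\le\rho_i/(2m)$ for all $i<N$. Then $N<2m$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $N=2m$. Write $\rho_i=\langle p,\chi_i\rangle$ with $\chi_i\in\{0,1\}^m$. Since $(2m-1)\sum_{j>i}\rho_j<\rho_i$, the numbers $\sum_i\alpha_i\rho_i$ with $\alpha\in\{0,\dots,2m-1\}^{2m}$ are pairwise distinct. Hence the $(2m)^{2m}$ vectors $\sum_i\alpha_i\chi_i$ are pairwise distinct. But they lie in $\{0,\dots,2m(2m-1)\}^m$, which has fewer than $(2m)^{2m}$ elements.
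\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Fix $p\in\R^{E_p}$. Let $\rho^k$ be the payment of follower $k$ under $p$, and let $K_+=\{k:\rho^k>0\}$. We may assume that $K_+\ne\emptyset$. Let $n^k(z)$ be the number of priceable edges in $P^k(z\one)$. The function $z\mapsto\ell^k(z\one)$ is a minimum of finitely many affine functions, and its slope is $n^k(z)$ at all but finitely many points.

For $k\in K_+$ we have $\int_0^{\rho^k}n^k(z)\,dz\ge\rho^k$. This is clear if $n^k\ge1$ on $(0,\rho^k]$. Otherwise $\ell^k(z\one)=\ell^k(\infty)$ for some $z\in(0,\rho^k]$, and the integral is at least $\sigma^k\ge\rho^k$. Since $n^k\le m$, it follows that
\[
\int_{\rho^k/(2m)}^{\rho^k}n^k(z)\,dz\ge\frac{\rho^k}{2}.
\]
Let $Z=\bigcup_{k\in K_+}[\rho^k/(2m),\rho^k]$. As $\pi(z\one)=z\sum_kn^k(z)$, we obtain
\[
\frac{\pi(p)}2\le\int_Z\sum_{k\in K}n^k(z)\,dz\le\sup_{z>0}\pi(z\one)\cdot\int_Z\frac{dz}{z}.
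\]
Let $\rho_1$ be the largest payment. As long as possible, let $\rho_{i+1}$ be the largest positive payment that is at most $\rho_i/(2m)$. By Lemma~\ref{lem:sums}, this selects fewer than $2m$ numbers. Every positive payment lies in some interval $(\rho_i/(2m),\rho_i]$, so the intervals $[\rho_i/(2m)^2,\rho_i]$ cover $Z$. Hence $\int_Zdz/z\le4m\ln(2m)$.
\end{proof}

\begin{remark}
The same proof applies if followers have non-negative weights and choose from arbitrary families of subsets of $E$. This is the setting of the quadratic bound in~\cite{BrHoKr12}.
\end{remark}

We turn to the lower bound. In the next theorem, the bound on the number of priceable edges is independent of $r$, and its logarithm is proportional to $J$. We have not optimized the exponents.

\begin{theorem}\label{thm:base}
Let $J\ge8$ and $r\ge1$ be integers, and put $L=2^J$ and $Q=L^{161}$. There is a normal model $\B$ with at most $L^{146}$ priceable edges and at most $L^{161+r}$ followers, whose surpluses take $r$ distinct values, such that
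\[
\sigma(\B)=rJQ,\qquad \pi^*_+(\B)\le10Q,\qquad\beta(\B)\le2JQ.
\]
\end{theorem}

A path can use an edge only once. The construction therefore needs many separate gadgets that act like copies of one edge, whatever prices the leader sets. We describe this gadget first.

A \textit{ladder} of length $T$ has nodes $(h,j)$ for $0\le j\le h\le T$. Whenever both endpoints exist, it has a \textit{flat} edge $(h-1,j)\to(h,j)$, a \textit{rising} edge $(h-1,j-1)\to(h,j)$, and a \textit{falling} edge $(h,j)\to(h,j-1)$. See Figure~\ref{fig:ladder}. The rising edge into $(h,j)$ has a weight $\xi(h,j)\ge0$, and we say that it lies in column $h$. All other edges have weight zero. For $\theta\in\{0,\dots,T\}$, let $C(\theta)$ be the least weight of a path from $(0,0)$ to $(T,\theta)$. It is finite and non-decreasing in $\theta$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,x=1.6cm,y=0.8cm]
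\foreach \hh in {0,...,4}{
  \foreach \jj in {0,...,\hh}{
    \node[circle,draw,fill=blue!20,inner sep=2.5pt] (n\hh\jj) at (\hh,\jj) {};
  }
}
\foreach \hh/\hn in {0/1,1/2,2/3,3/4}{
  \foreach \jj in {0,...,\hh}{
    \pgfmathtruncatemacro{\jn}{\jj+1}
    \draw (n\hh\jj) -- (n\hn\jj);
    \draw[ultra thick] (n\hh\jj) -- (n\hn\jn);
    \draw (n\hn\jn) -- (n\hn\jj);
  }
}
\end{tikzpicture}
\caption{A ladder of length $4$. The rising edges are thick.}\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:ladder}
Let $T=2Y\lambda$ for positive integers $Y$ and $\lambda$. Suppose that the weights are independent, and that those in column $h$ have a common finitely supported distribution $\mathcal D_h$. Then there are numbers $\gamma_0\le\dots\le\gamma_Y$, determined by $Y$, $\lambda$ and the distributions, such that
\[
\Pr\big[C((2\tau-1)\lambda)\notin[\gamma_{\tau-1},\gamma_\tau]\big]\le\frac{2Y}{\lambda}\qquad\text{for all }\tau\in[Y].
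\]
\end{lemma}

\begin{proof}
Fix $z\ge0$ and let $N=\max\{\theta:C(\theta)\le z\}$. We first show that $\operatorname{Var}N\le T/4$.

Extend the weights to independent variables $\xi(h,j)\sim\mathcal D_h$ for all $j\in\mathbb Z$. A \textit{profile} is a non-decreasing function $F:\mathbb Z\to[0,\infty]$ that is zero for $j\le0$ and infinite for large $j$. Let $F_h(j)$ be the least weight of a path from $(0,0)$ to $(h,j)$, with $F_h(j)=0$ for $j<0$ and $F_h(j)=\infty$ for $j>h$. Then $F_h$ is a profile, and
\begin{equation}\label{eq:rec}
F_h(j)=\min\Big\{F_{h-1}(j),\ \min_{i\ge j}\big(F_{h-1}(i-1)+\xi(h,i)\big)\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:shift}
F_{h-1}(j-1)\le F_h(j)\le F_{h-1}(j).
\end{equation}
For a profile $F$, let $\Phi_h(F)$ be the expectation of $\max\{j:F_T(j)\le z\}$ when recursion~\eqref{eq:rec} is started from $F_h=F$. Lowering $F$ pointwise cannot decrease $\Phi_h(F)$. Moreover, $\Phi_h(F(\cdot-1))=\Phi_h(F)+1$, because the law of the weights is invariant under shifts of $j$. So \eqref{eq:shift} gives
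\[
\Phi_h(F_{h-1})\le\Phi_h(F_h)\le\Phi_h(F_{h-1})+1.
\]
Now $\Phi_h(F_h)$ is the conditional expectation of $N$ given the first $h$ columns. Given the first $h-1$ columns, it lies in a fixed interval of length one. Each of the $T$ increments of this martingale thus has variance at most $1/4$, and $\operatorname{Var}N\le T/4$.

Let $N'$ be an independent copy of $N$. For $0\le\theta\le T-\lambda$, Chebyshev's inequality and the symmetry of $N'-N$ yield
\begin{equation}\label{eq:prod}
\Pr[C(\theta)>z]\cdot\Pr[C(\theta+\lambda)\le z]\le\Pr[N'-N\ge\lambda]\le\frac{T}{4\lambda^2}=\frac{Y}{2\lambda}.
\end{equation}
Let $\gamma_\tau$ be the least $z$ with $\Pr[C(2\tau\lambda)\le z]\ge1/2$. These numbers are non-decreasing in $\tau$. Taking $\theta=(2\tau-1)\lambda$ and $z=\gamma_\tau$ in \eqref{eq:prod} gives $\Pr[C((2\tau-1)\lambda)>\gamma_\tau]\le Y/\lambda$. Taking $\theta=(2\tau-2)\lambda$ and letting $z$ increase to $\gamma_{\tau-1}$ gives $\Pr[C((2\tau-1)\lambda)<\gamma_{\tau-1}]\le Y/\lambda$; if $\gamma_{\tau-1}=0$, this probability is zero.
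\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Note that $L\ge32J$. Set
\[
Y=L^3,\qquad\lambda=L^8,\qquad T=2Y\lambda=2L^{11},\qquad H=LT,\qquad\mu=L^{80}.
\]

\textit{Tracks.} A \textit{track} with thresholds $\tau_1,\dots,\tau_L\in[Y]$ is the following graph. It has a \textit{junction} $\langle x,y\rangle$ for all $0\le x\le L$ and $0\le y\le Y$; we call $y$ its level. For $x\in[L]$, \textit{stage} $x$ has two kinds of parts.
\begin{itemize}
\item For $0\le y\le Y$, there is a \textit{bypass}: a path of $T$ edges from $\langle x-1,y\rangle$ to $\langle x,y\rangle$.
\item For $1\le y\le Y$, there is a ladder of length $T$, called ladder $(x,y)$. Its node $(0,0)$ is the junction $\langle x-1,y-1\rangle$, and an additional edge leads from its node $(T,(2\tau_x-1)\lambda)$ to $\langle x,y\rangle$.
\end{itemize}
These parts are disjoint apart from the junctions. So the level counts how many ladders a path has used. Each node has a \textit{time}. Junction $\langle x,y\rangle$ has time $xT$, time increases by one along each bypass edge, and node $(h,j)$ of a ladder in stage $x$ has time $(x-1)T+h$. Every edge either preserves time or increases it by one. We call edges of the second kind \textit{advancing}.

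\textit{The network.} Take $\mu^2$ disjoint tracks, one for each offset $o\in[\mu]$ and speed $v\in[\mu]$. A node of track $(o,v)$ with time $h$ has \textit{position} $o+hv$. The advancing edges of this track have fixed cost $(Y+1)v^2$, and its other edges have fixed cost zero.

For each $h\in[H]$ and $w\in[(H+1)\mu]$, create a \textit{cell} $(h,w)$. It consists of $L^{41}$ priceable edges of fixed cost zero. Their endpoints are new, pairwise distinct nodes with time $h$ and position $w$. These are the only priceable edges, so their number is
\[
n=H(H+1)\mu L^{41}\le6L^{145}\le L^{146}.
\]
Each rising edge $f$ of track $(o,v)$ that ends at time $h$ is assigned an edge $e$ of cell $(h,o+hv)$. We replace $f$ by an advancing edge from the tail of $f$ to the tail of $e$, of fixed cost $(Y+1)v^2$, and an edge of fixed cost zero from the head of $e$ to the head of $f$. Both new edges belong to the track. We regard paths of the track as paths of the network, so that $f$ carries the price of $e$. Within each track, the assignment is required to be injective. The thresholds and assignments will be chosen in Lemma~\ref{lem:choice}.

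The network is acyclic. Indeed, no edge decreases time. Within one time, we can list first the tails of priceable edges, then their heads, then the ladder nodes other than junctions by decreasing $j$, and then all remaining nodes.

\textit{The followers.} For $0\le j<J$, partition $[L]$ into consecutive \textit{windows} of length $2^j$. Consider a track $(o,v)$, integers $0\le i<r$ and $0\le j<J$, and a window $I=\{x_0+1,\dots,x_1\}$ of length $2^j$. Put $u=2^{-iJ-j}$ and create $1/u$ followers of \textit{type} $(I,u)$ on this track. Each has her own new source and sink. For $0\le y\le Y$, there is an edge of fixed cost $uy$ from her source to $\langle x_0,y\rangle$, and an edge of fixed cost $u(Y-y)$ from $\langle x_1,y\rangle$ to her sink. Her reservation value is
\[
R=(Y+1)v^2T|I|+uY.
\]

\begin{lemma}\label{lem:stay}
Under non-negative prices, every affordable path of a follower is, apart from its first and last edge, a path of her own track.
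\end{lemma}

\begin{proof}
The path has $N=T|I|$ advancing edges. Let $v_1,\dots,v_N$ be the speeds of the tracks to which they belong. The $i$-th of them increases the position by $v_i$, and edges that preserve time also preserve position. Hence $\sum_iv_i=Nv$, and the fixed cost is at least
\[
(Y+1)\sum_iv_i^2=(Y+1)v^2N+(Y+1)\sum_i(v_i-v)^2.
\]
Since $uY<Y+1$, affordability forces $v_i=v$ for all $i$. The position at time $h$ is therefore $o+hv$. A track is determined by its speed and its position at one time, so all advancing edges of the path belong to track $(o,v)$.

After a priceable edge, the path enters some track. It can leave that track only through one of the track's advancing edges or through its own last edge. So it has entered track $(o,v)$. By injectivity, it has arrived at the head of the same rising edge from whose tail it came.
\end{proof}

A path of the track from $\langle x_0,y\rangle$ to $\langle x_1,y'\rangle$ uses $y'-y$ ladders. With her first and last edge added, its fixed cost for a follower of type $(I,u)$ is $R-u(y'-y)$. Every passage through a ladder uses a priceable edge. Thus she has $\ell^k(\infty)=R$, and her surplus is $u|I|=L^{-i}$. In particular, the model is normal.

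Each track has $JL^{i+1}$ followers of surplus $L^{-i}$, and $Q=\mu^2L$. It follows that $\sigma(\B)=rJQ$, that there are at most $2JL^r\mu^2\le L^{161+r}$ followers, and that
\[
\beta(\B)=\max_{0\le i<r}L^{-i}\mu^2\sum_{i'=0}^iJL^{i'+1}\le2JQ.
\]

It remains to bound the profit under non-negative prices. Fix $p\ge0$ and a track. Let $C_{x,y}$ be the least price of a passage through ladder $(x,y)$, and put
\[
a_x=\min_{y\in[Y]}C_{x,y},\qquad b_x=\max_{y\in[Y]}C_{x,y}.
\]
We call the track \textit{good for $p$} if the following two conditions hold, and \textit{bad} otherwise.
\begin{enumerate}
\item[(G1)] The open intervals $(a_x,b_x)$, $x\in[L]$, are pairwise disjoint. They may be empty.
\item[(G2)] For every $x\in[L]$ there is a $y$ with $L\le y\le Y-L$ and $C_{x,y}=a_x$.
\end{enumerate}

\begin{lemma}\label{lem:pay}
The followers of a track pay at most $2JL$ in total. If the track is good for $p$, they pay at most $8L$.
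\end{lemma}

\begin{proof}
For a window $I=\{x_0+1,\dots,x_1\}$ and any $u>0$, let $U_I(u)$ be the maximum of $u(y'-y)-p(P)$ over all $y,y'$ and all paths $P$ of the track from $\langle x_0,y\rangle$ to $\langle x_1,y'\rangle$. The ratio $U_I(u)/u$ is non-decreasing in $u$ and lies in $[0,|I|]$. By Lemma~\ref{lem:stay}, a follower of type $(I,u)$ takes a path that attains $U_I(u)$. Let $\rho_I(u)$ be her payment. Evaluating her path at $2u$ shows that
\begin{equation}\label{eq:pay}
\rho_I(u)\le U_I(2u)-2U_I(u).
\end{equation}
The followers of type $(I,u)$ together pay
\[
\frac{\rho_I(u)}u\le2\left(\frac{U_I(2u)}{2u}-\frac{U_I(u)}u\right).
\]
For fixed $I$, the right-hand side sums to at most $2|I|$ over all powers of two $u$. The windows form $J$ partitions of $[L]$, which proves the first claim.

Now suppose that the track is good. Clearly $U_I(2u)\le\sum_{x\in I}(2u-a_x)^+$. We claim that
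\begin{equation}\label{eq:low}
U_I(u)\ge\sum_{x\in I:\,b_x\le u}(u-b_x)+\sum_{x\in I:\,b_x>u}(u-a_x)^+.
\end{equation}
By (G1), at most one stage $x^*\in I$ satisfies $a_{x^*}<u<b_{x^*}$. Use a ladder in stage $x^*$, if it exists, and in all stages of $I$ with $b_x\le u$. Use bypasses in the other stages. By (G2), we can choose the starting level so that the ladder used in stage $x^*$ has price $a_{x^*}$. The levels stay between $0$ and $Y$, because fewer than $L$ ladders come before or after $x^*$. If there is no such $x^*$, start at level $0$. This proves \eqref{eq:low}.

We have $(2u-a)^+-2(u-a)^+\le a$ for all $a\ge0$, and the left-hand side vanishes if $2u\le a$. If $b_x\le u$, then $(2u-a_x)-2(u-b_x)\le2b_x$. So \eqref{eq:pay} and \eqref{eq:low} give
\[
\frac{\rho_I(u)}u\le\sum_{x\in I:\,a_x<2u}\frac{a_x}u+\sum_{x\in I:\,b_x\le u}\frac{2b_x}u.
\]
Each value of $u$ occurs with only one partition into windows. Summed over all powers of two $u$, a fixed stage $x$ contributes at most $4$ to each of the two sums. The total payment is therefore at most $8L$.
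\end{proof}

\begin{lemma}\label{lem:choice}
The thresholds and assignments can be chosen so that, for every $p\ge0$, at most $\mu^2/J$ tracks are bad for $p$.
\end{lemma}

\begin{proof}
Choose them at random, independently for different tracks. In one track, choose all thresholds uniformly from $[Y]$ and assign to each rising edge a uniform edge of its cell, all independently. Then condition on the assignment being injective. At most $YT$ rising edges end at any given time, so before conditioning, injectivity fails with probability at most $H(YT)^2/(2L^{41})=4/L\le1/2$.

Fix $p\ge0$ and a track, and consider the experiment before conditioning. The prices of the rising edges are independent. Those that end at the same time have the same distribution, namely that of the price of a uniform edge in their cell. So Lemma~\ref{lem:ladder} gives numbers $\gamma^x_0\le\dots\le\gamma^x_Y$ that apply to all ladders of stage $x$. These numbers do not depend on the random choices. We consider three events.

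First, the probability that $C_{x,y}\notin[\gamma^x_{\tau_x-1},\gamma^x_{\tau_x}]$ for some $x,y$ is at most $LY\cdot2Y/\lambda=2/L$.

Second, fix $x\ne x'$. The pairs $(\tau,\tau')$ for which the open intervals $(\gamma^x_{\tau-1},\gamma^x_\tau)$ and $(\gamma^{x'}_{\tau'-1},\gamma^{x'}_{\tau'})$ intersect form a chain in the coordinatewise order on $[Y]^2$. So there are fewer than $2Y$ of them. Hence the open intervals $(\gamma^x_{\tau_x-1},\gamma^x_{\tau_x})$, $x\in[L]$, fail to be pairwise disjoint with probability at most $\binom L2\cdot2/Y\le1/L$. If neither of these two events occurs, then (G1) holds.

Third, given $\tau_x$, the variables $C_{x,1},\dots,C_{x,Y}$ are independent and identically distributed. A uniformly chosen minimizer is therefore uniform on $[Y]$. So (G2) fails with probability at most $L\cdot2L/Y=2/L$.

After conditioning, the track is thus bad for $p$ with probability at most $10/L\le1/(2J)$. By Hoeffding's inequality, the probability that more than $\mu^2/J$ tracks are bad for $p$ is at most
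\begin{equation}\label{eq:hoeff}
\exp\big(-L^{160}/(2J^2)\big).
\end{equation}

To treat all $p$ at once, call two price vectors equivalent if they give the same sign (positive, zero or negative) to $p(S)-p(S')$ for all $S,S'\subseteq E_p$ of size at most $T$. Each $C_{x,y}$ is a minimum of prices of such sets, and (G1) and (G2) depend only on comparisons between the $C_{x,y}$. So for every outcome of the random choices, equivalent vectors have the same bad tracks. An arrangement of $A$ hyperplanes in $\R^n$ has at most $\sum_{i=0}^n2^i\binom Ai\le(2A+1)^n$ faces. Here $A\le(n+1)^{2T}$, so the number of equivalence classes is at most
\[
(n+1)^{3Tn}\le\exp\big(882\,JL^{157}\big).
\]
Since $L^3\ge(32J)^3>1764J^3$, the product of this number and \eqref{eq:hoeff} is less than one. A union bound proves the lemma.
\end{proof}

With the choice from Lemma~\ref{lem:choice}, Lemma~\ref{lem:pay} shows that every $p\ge0$ satisfies
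\[
\pi(p)\le\mu^2\cdot8L+\frac{\mu^2}J\cdot2JL=10Q.\qedhere
\]
\end{proof}

The next result adds the rebates. Each follower gets one more option: a rebate edge followed by a long route of priceable edges. Under non-negative prices, this route is useless to most followers, because it costs at least as much as all the edges they wanted in the first place. A negative price on the rebate edge makes it affordable.

\begin{theorem}\label{thm:lift}
Let $\B$ be a normal model with $n$ priceable edges and $\bar k\ge 1$ followers, whose surpluses take $r$ distinct values. For every integer $J\ge2$, there is an acyclic model $\M$ with at most $4(nJ)^6+r$ priceable edges and at most $4(nJ)^4\bar k$ followers such that
\[
PoP(\M)\ge\frac{\sigma(\B)}{\pi^*_+(\B)+4\beta(\B)/J}.
\]
\end{theorem}

\begin{proof}
Let $W=nJ^2$. By Bertrand's postulate, there is a prime $q$ with $nW<q\le2nW$. Choose pairwise disjoint sets $A_e\subseteq\F_q\setminus\{0\}$ of size $W$, one for each priceable edge $e$ of $\B$. Let $D=q(q-1)$, and list the pairs in $\F_q\times(\F_q\setminus\{0\})$ as $(a_d,b_d)$, $d\in[D]$. Let $V$ be the node set of $\B$, and let $\phi:V\to[\,|V|\,]$ be a topological numbering. Put
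\[
M=1+\max_kR^k,\qquad\Lambda=(q-1)nW,\qquad\Gamma_d=2\Lambda M(|V|+1)^{d-1}.
\]
Edges introduced below are unpriceable and have fixed cost zero unless stated otherwise.

\textit{Copies.} Take $D$ disjoint copies of $\B$, including its followers. In copy $d$, raise the fixed cost of every edge $(v,w)$ by $\Gamma_d(\phi(w)-\phi(v))$. Give follower $k$ of this copy the reservation value
\[
R^{k,d}=R^k+\Gamma_d(\phi(t^k)-\phi(s^k)).
\]
This raises her reservation value and the costs of all her paths by the same amount. Note that $R^{k,d}<\Gamma_{d+1}$.

Next, replace each priceable edge $e=(v,w)$ of copy $d$ by $W$ internally disjoint $v$-$w$ paths of three edges, indexed by $\alpha\in A_e$. On each of these paths, the middle edge is priceable and is called the \textit{core edge} $(d,\alpha)$. The last edge is called an \textit{exit edge}. It carries the raised fixed cost of $e$, which is at least $\Gamma_d$.

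\textit{Routes.} Add a node called the \textit{hub}. For every $a\in\F_q$, add an end node and form a path from the hub to this end node, called \textit{route} $a$. It passes through all core edges $(d,\alpha)$ with
\[
a_d+b_d\alpha=a,
\]
in order of increasing $d$, and uses new edges to link them. Each core edge lies on exactly one route. Each route contains exactly $\Lambda$ core edges, at most one from each copy. Since $\alpha\ne0$, route $a_d$ does not meet copy $d$. Add an edge from the end node of route $a_d$ to every sink of copy $d$.

\textit{Rebates.} For each of the $r$ surplus values $\sigma$, add a node $v_\sigma$ and two parallel edges from $v_\sigma$ to the hub. One of them is priceable and is called the \textit{rebate edge} of $\sigma$. Join the source of follower $k$ of copy $d$ to $v_{\sigma^k}$ by an edge of fixed cost $R^{k,d}-\sigma^k\ge0$.

This completes $\M$. It has $DnW+r\le4(nJ)^6+r$ priceable edges and $D\bar k\le4(nJ)^4\bar k$ followers. It is acyclic: list the sources, the nodes $v_\sigma$, the hub, the non-terminal nodes of copies $1,\dots,D$ in topological order, the end nodes, and the sinks.

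Every path of follower $k$ of copy $d$ is of one of four kinds.
\begin{enumerate}
\item[(i)] It stays in copy $d$.
\item[(ii)] It goes through the hub and along all of route $a_d$. Its fixed cost is $R^{k,d}-\sigma^k$.
\item[(iii)] It goes through the hub and uses an exit edge. Its fixed cost is at least $R^{k,d}-\sigma^k+\Gamma_1$.
\item[(iv)] It avoids the hub and uses an exit edge of a later copy. Its fixed cost is at least $\Gamma_{d+1}$.
\end{enumerate}
To see this, note that a route can be left before its end only by an exit edge, and that only the end node of route $a_d$ is joined to her sink. So a path through the hub is of kind (ii) or (iii). A path that avoids the hub can leave copy $d$ only along a route other than $a_d$, and it must then leave that route in a later copy.

Suppose that all core edges have non-negative prices and that the rebate edge of each $\sigma$ has price at least $\sigma-\Lambda M$, which is a negative number. Then a path of kind (iii) costs at least $R^{k,d}+\Gamma_1-\Lambda M>R^{k,d}$. A path of kind (iv) contains no rebate edge and costs at least $\Gamma_{d+1}>R^{k,d}$. So for all the price vectors below, only kinds (i) and (ii) matter.

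\textit{Negative prices.} Put price $M$ on every core edge and price $\sigma-\Lambda M$ on the rebate edge of $\sigma$. A path of kind (i) that uses a core edge is not affordable, as $M>R^k$. One that uses no core edge costs at least $R^{k,d}$, as $\B$ is normal. The path of kind (ii) through the rebate edge costs exactly $R^{k,d}$ and pays the leader $\sigma^k$. By the tie-breaking rule, the follower takes it. Hence
\begin{equation}\label{eq:neg}
\pi^*(\M)\ge D\,\sigma(\B).
\end{equation}

\textit{Non-negative prices.} Fix $p\ge0$, and let $w(a)$ be the total price of route $a$. For each copy $d$, define prices $p^d$ for $\B$ by letting $p^d_e$ be the least price of a core edge $(d,\alpha)$ with $\alpha\in A_e$. Call copy $d$ \textit{regular} if $\sum_ep^d_e\le w(a_d)$.

We claim that at most $4D/J$ copies are not regular. Let $X$ be a set of $\lceil q/J\rceil$ routes of least total price, and let $\delta=|X|/q\in[1/J,2/J]$. Call a core edge \textit{heavy} if its price exceeds $1/n$ times the price of its route. Choose $d$ uniformly from $[D]$ and consider three events.
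\begin{itemize}
\item We have $a_d\in X$ with probability $\delta\le2/J$.
\item Each route has at most $n$ heavy edges. So copy $d$ contains a heavy edge with probability at most $nq/D\le1/J$.
\item For $\alpha\ne\alpha'$, the pair $(a_d+b_d\alpha,\,a_d+b_d\alpha')$ is uniform among ordered pairs of distinct elements of $\F_q$. So the number of $\alpha\in A_e$ with $a_d+b_d\alpha\in X$ has mean $\delta W$ and variance at most $\delta W$. By Chebyshev's inequality, it is zero for some $e$ with probability at most $n/(\delta W)\le1/J$.
\end{itemize}
If none of these events occurs, then for every $e$ there is a route $a\in X$ with $p^d_e\le w(a)/n\le w(a_d)/n$. So copy $d$ is regular, and the claim follows.

Consider follower $k$ of copy $d$. If she takes a path of kind (i), then it corresponds to a cheapest affordable path in $\B$ under $p^d$, with the same price. So she pays at most what follower $k$ pays in $\B$ under $p^d$. If she takes a path of kind (ii), she pays nothing to reach the hub, because the rebate edge has a free parallel edge. Her payment is then $w(a_d)$, and affordability implies $w(a_d)\le\sigma^k$. The followers of copy $d$ therefore pay at most $\pi^*_+(\B)+\beta(\B)$ in total.

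If copy $d$ is regular, the term $\beta(\B)$ can be dropped. Let $P_0$ be an $s^k$-$t^k$ path of $\B$ with fixed cost $R^k-\sigma^k$, which exists by normality. It yields a path of kind (i) with cost
\[
R^{k,d}-\sigma^k+p^d(P_0)\le R^{k,d}-\sigma^k+w(a_d).
\]
If the follower takes a path of kind (ii), equality must hold. Then $P_0$ is a cheapest affordable path in $\B$ under $p^d$, and its price is $w(a_d)$. By the tie-breaking rule, follower $k$ pays at least $w(a_d)$ in $\B$ under $p^d$. So a regular copy contributes at most $\pi^*_+(\B)$.

Summing over all copies gives $\pi^*_+(\M)\le D\big(\pi^*_+(\B)+4\beta(\B)/J\big)$. Together with \eqref{eq:neg}, this proves the theorem.
\end{proof}

We can now combine the three theorems. We also use two results of Cristi and Schr\"oder~\cite[Theorems~3.3 and~3.4]{CrSc22}, the first of which rests on~\cite{BrHoKr12}.
\begin{enumerate}
\item[(A)] Every $\M\in\mathcal F(m,\bar k)$ satisfies $PoP(\M)\le\sum_{i=1}^{m\bar k}1/i$.
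\item[(B)] For every integer $n\ge2$, there is a model with one follower, $2^{2n-1}-1$ priceable edges and price of positivity $n$. Its graph is a generalized Braess graph, which is acyclic.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from (A) and Theorem~\ref{thm:up}.

For the lower bound, it suffices to find acyclic models with at most $m$ priceable edges and at most $\bar k$ followers. Indeed, neither optimal profit changes if we add a parallel copy of a priceable edge, or a follower who travels on a separate unpriceable edge. Since $PoP\ge1$ and the claimed bound is $O(1)$ for bounded $m$, we may also assume that $m$ exceeds any fixed constant.

If $\bar k<m^2$, then (B) gives a price of positivity of $\Omega(\log m)=\Omega(\log(m\bar k))$.

If $\bar k\ge m^2$, set
\[
J=\left\lfloor\frac{\log_2(m/2)}{900}\right\rfloor\ge8,\qquad L=2^J,\qquad
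r=\left\lfloor\min\Big\{\frac m2,\ \frac{\log_2\bar k}{2J}\Big\}\right\rfloor\ge1.
\]
Then $L^{900}\le m/2\le\sqrt{\bar k}$ and $L^r\le\sqrt{\bar k}$. Apply Theorem~\ref{thm:lift} to the model of Theorem~\ref{thm:base}, with the same $J$. The resulting acyclic model $\M$ has at most $4(L^{146}J)^6+r\le L^{900}+r\le m$ priceable edges and at most $4(L^{146}J)^4L^{161+r}\le L^{900+r}\le\bar k$ followers. It satisfies
\[
PoP(\M)\ge\frac{rJQ}{10Q+8Q}=\frac{rJ}{18}\ge\frac1{72}\min\{mJ,\ \log_2\bar k\}.
\]
Since $J=\Omega(\log m)$ and $\log\bar k\ge\frac23\log(m\bar k)$, this is the claimed bound.
\end{proof}

\section{Discussion}

With $m$ priceable edges, negative prices can raise the leader's profit by a factor of order $m\log m$, and by no more. The lower bound applies to all non-negative price vectors, while the upper bound uses a single price. So when the benchmark is the optimal profit with arbitrary prices, optimal non-negative prices have the same worst-case guarantee as the best single price, up to a constant factor.

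Two questions remain. First, the constants in our bounds are far apart, and the construction improves on the linear lower bound only for very large $m$. A smaller construction might reveal the leading constant. Second, the construction relies on directed edges and on many overlapping paths. We do not know whether the price of positivity can be superlinear in $m$ in planar or series-parallel networks.

\end{document}
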